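\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\LX}{\mathrm{L}\mathfrak{X}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sl}{Sl}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}

\title{Existentially Closed Locally Finite $\pi$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hall showed that there is just one countable existentially closed locally finite group, and Maier showed the same for locally finite $p$-groups. We show that this fails for locally finite $\pi$-groups whenever $\pi$ omits some prime and some finite $\pi$-group is insoluble. More generally, let $\X$ be a class of finite groups, closed under subgroups, quotients, and extensions, that contains an insoluble group but does not contain all finite groups. We show that there are $2^{\aleph_0}$ countable existentially closed locally $\X$ groups, none embeddable in another, and that no countable locally $\X$ group contains all the others. We attach to each locally $\X$ group a set of reals, and we show that for each countable field $K\subseteq\mathbb{R}$, there is a countable existentially closed group for which this set is $K\cap[0,1]$. We also give a set $\pi$ such that no existentially closed locally finite $\pi$-group has a $\Pi_2$ Scott sentence.
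\end{abstract}

\section{Introduction}

Let $\X$ be a class of finite groups that is closed under subgroups, quotients, and extensions. The main examples are the class of finite $\pi$-groups and the class of finite soluble $\pi$-groups, where $\pi$ is a set of primes. We use the following terms.

\begin{enumerate}
\item A group is an \emph{$\LX$-group} if all of its finitely generated subgroups are in $\X$.
\item An $\LX$-group $G$ is \emph{existentially closed}, or \emph{e.c.}, if each finite system of equations and inequations with coefficients in $G$ that has a solution in some $\LX$-group containing $G$ has a solution in $G$.
\end{enumerate}

The class of $\LX$-groups is closed under subgroups, finite direct products, and unions of chains. It follows that each countable $\LX$-group lies in a countable e.c.\ one, and that each e.c.\ group contains a copy of every member of $\X$. A basic problem is to determine the number of countable e.c.\ groups. For the class of all finite groups, the e.c.\ groups are the universal locally finite groups of P.\ Hall (see \cite{MS}), and Hall \cite{Hall} proved the following.

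\begin{thm}[Hall]\label{Hall}
Up to isomorphism, there is exactly one countable e.c.\ locally finite group. Every countable locally finite group embeds in it.
\end{thm}

Hall's proof rests on amalgamation of finite groups. Finite $p$-groups cannot always be amalgamated, but Higman \cite{Higman} determined when they can. Maier \cite{Maier} then obtained the same conclusion for this class.

\begin{thm}[Maier]
For each prime $p$, there is, up to isomorphism, exactly one countable e.c.\ locally finite $p$-group.
\end{thm}

Maier \cite{Maier2} later studied uniqueness in an abstract setting. Leinen \cite{L85,L86,L90} developed a theory of e.c.\ $\LX$-groups for general $\X$, using embeddings into wreath products to describe their normal subgroups and chief factors. For a survey, see \cite{L95}. This work leaves the question whether the theorems of Hall and Maier extend to other sets of primes. As far as we know, the number of countable e.c.\ groups had not been determined for any non-trivial class $\X$ other than those in the two theorems.

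We show that the answer is negative, and we determine the number for every $\X$ that contains an insoluble group. Unless $\X$ is the class of all finite groups, the number is $2^{\aleph_0}$. Our method does not apply to classes of soluble groups, and we do not settle the question for soluble $\pi$-groups with $|\pi|\geq 2$.

\bigskip

In Section 2, we choose a simple group $S\in\X$, and we define the \emph{slope} of a pair of copies of $S$. This is a real number comparing how many simple factors of a chief factor are used by the two copies. We show that a slope cannot change when we pass to a larger $\LX$-group. The choice of $S$ uses the classification of finite simple groups.

In Section 3, we give two constructions with wreath products. One changes the order of chief factors, and the other merges chief factors in given proportions. The second already produces every slope in $[0,1]$.

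In Section 4, we prove the main result, Theorem \ref{main}. For each countable field $K\subseteq\mathbb{R}$, there is a countable e.c.\ group whose slopes are exactly the elements of $K\cap[0,1]$. It follows that, among the classes containing an insoluble group, each of the two conclusions of Hall's Theorem characterizes the class of all finite groups.

In Section 5, we consider infinitary descriptions of the e.c.\ groups. Using a theorem of Montalb\'an \cite{Montalban}, we show that for a suitable $\pi$, no e.c.\ locally finite $\pi$-group has a Scott sentence as simple as that of Hall's group.

\bigskip

Unless we say otherwise, we assume from now on that $\X$ contains an insoluble group and is not the class of all finite groups. Since insoluble groups have even order, $\X$ contains all finite $2$-groups. We write $G\wr Q$ for the regular wreath product, and $G\wr_\Omega P$ for the wreath product with a group $P$ of permutations of $\Omega$.

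\section{Slopes}

\subsection{Choosing a simple group}

For a finite group $G$, let $\nu(G)$ be the number of non-abelian composition factors, counted with multiplicity. We use the following known results.

\bigskip
\noindent
\textbf{Facts}:
\begin{enumerate}
\item With finitely many exceptions, each non-abelian finite simple group is alternating or of Lie type. Its order is even and is divisible by $3$ or $5$. The order is prime to $3$ just for the Suzuki groups $\Sz(2^n)$, with $n\geq 3$ odd. (See \cite{GLS}.)
\item (Tate; see \cite[IV.4.7]{Huppert}.) Let $R$ be a Sylow $r$-subgroup of a finite group $G$, and let $N$ be normal in $G$. If $N\cap R$ lies in the Frattini subgroup of $R$, then $N$ has a normal $r$-complement.
\end{enumerate}

\begin{lem}\label{bound}
There is a finite bound on $\nu(G)$, for $G$ a subgroup of a simple group in $\X$.
\end{lem}

\begin{proof}
Since $\X$ omits some finite group, it contains only finitely many alternating groups. A group of Lie type of large rank involves a large alternating group, through its Weyl group. So, the simple groups of Lie type in $\X$ have bounded rank. Using adjoint representations, we get a number $d$ such that each non-abelian simple group in $\X$ embeds in $GL_d(F)$, for some algebraically closed field $F$ of prime characteristic.

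Let $G\leq GL_d(F)$ be finite, and let $r$ be a prime other than the characteristic. Each $r$-subgroup of $G$ is conjugate to a group of monomial matrices, so it has a diagonalizable subgroup of index at most $d!$. Therefore, it is generated by $e=d+d!$ elements. The same then holds for each $r$-group that is a section of $G$. In particular, if $T^m$ is a chief factor of $G$, where $T$ is simple of order divisible by $r$, then $m\leq e$.

Consider the least number of generators of a Sylow $r$-subgroup. This does not increase when we pass to a quotient. By Fact 2, it drops when we factor out a non-abelian minimal normal subgroup of order divisible by $r$. Hence, a chief series of $G$ has at most $e$ non-abelian factors of order divisible by $r$, and these account for at most $e^2$ composition factors. By Fact 1, each non-abelian simple group has order divisible by some $r\in\{2,3,5\}$ other than the characteristic. Thus, $\nu(G)\leq 3e^2$.
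\end{proof}

\begin{lem}\label{S}
There is a non-abelian simple group $S\in\X$ with the following property. If $G$ is a subgroup of a simple group in $\X$, and $R$ is a normal subgroup of $G$ such that $S$ embeds in $G/R$, then $R$ is soluble.
\end{lem}

\begin{proof}
By Lemma \ref{bound}, we may choose a simple group $S\in\X$ and a subgroup $S_0\leq S$ with $\nu(S_0)$ as large as possible. Since $\X$ contains an insoluble group, $\nu(S_0)\geq 1$, so $S$ is non-abelian. Given $G$ and $R$, let $G_0\leq G$ be the preimage of a copy of $S_0$ in $G/R$. Then $\nu(G_0)=\nu(S_0)+\nu(R)$. By maximality, $\nu(R)=0$.
\end{proof}

We fix this group $S$. Note that each $u\in\Hom(S,G)$ is either trivial or an embedding.

\subsection{Counting simple quotients}

\begin{defn}
Let $H\in\X$, let $\cU\subseteq\Hom(S,H)$, and let $N$ be the normal closure in $H$ of the groups $u(S)$, for $u\in\cU$. An \emph{orbit for $\cU$ in $H$} is an $H$-conjugacy class $\Delta$ of maximal normal subgroups of $N$. For $u\in\cU$, we let
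\[\mu_\Delta(u)=|\{L\in\Delta: u(S)\not\leq L\}|.\]
\end{defn}

The group $N$ is perfect, so the quotients $N/L$ are non-abelian simple groups. There is at least one orbit, provided that some $u\in\cU$ is non-trivial. The function $\mu_\Delta$ is not identically $0$ on $\cU$, since $\bigcap\Delta$ is normal in $H$ and does not contain $N$.

The next lemma says that the counting functions in a larger group are combinations of those in a smaller one.

\begin{lem}[Counting Lemma]\label{count}
Let $\theta:H\rightarrow H'$ be a homomorphism between groups in $\X$. Let $\cU\subseteq\Hom(S,H)$ and $\cU'\subseteq\Hom(S,H')$, where $\theta u\in\cU'$ for all $u\in\cU$. Let $\Delta'$ be an orbit for $\cU'$ in $H'$, with $H$ acting on it through $\theta$. Then there are integers $c_\Delta\geq 0$ and disjoint $H$-invariant sets $X_\Delta\subseteq\Delta'$, indexed by the orbits $\Delta$ for $\cU$ in $H$, such that for all $u\in\cU$,
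\begin{enumerate}
\item $|\{L\in X_\Delta:\theta u(S)\not\leq L\}|=c_\Delta\,\mu_\Delta(u)$,
\item $\mu_{\Delta'}(\theta u)=\sum_\Delta c_\Delta\,\mu_\Delta(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N$ and $N'$ be the normal closures associated with $\cU$ and $\cU'$. Then $\theta(N)\leq N'$. Let $X$ be the set of $L\in\Delta'$ such that $\theta(N)\not\leq L$.

Take $L\in X$, and let $G$ be the image of $N$ in the simple group $N'/L$. Then $G$ is non-trivial, and it is generated by copies of $S$. If $R$ is a maximal normal subgroup of $G$, then one of these copies is not contained in $R$, so $S$ embeds in $G/R$. By Lemma \ref{S}, $R$ is soluble. Since $G/R$ is simple and non-abelian, $R$ is the soluble radical of $G$. So, $G$ has just one maximal normal subgroup $R$. Let $f(L)$ be the preimage of $R$ in $N$. This is a maximal normal subgroup of $N$.

For $u\in\cU$, the image of $u(S)$ in $G$ is trivial or isomorphic to $S$, so it lies in $R$ only if it is trivial. Therefore,
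\[u(S)\leq f(L)\iff\theta u(S)\leq L.\]
By the uniqueness of $R$, the function $f$ commutes with the action of $H$. Hence, its fibers over the members of an orbit $\Delta$ all have the same size $c_\Delta$. Taking $X_\Delta=f^{-1}(\Delta)$, we get (1). The members of $\Delta'$ outside $X$ contain all of the groups $\theta u(S)$, so (2) follows.
\end{proof}

\begin{defn}
A \emph{pair} in a group $G$ is an ordered pair $p=(u,v)$ of elements of $\Hom(S,G)$. It is \emph{trivial} if both $u$ and $v$ are. For a non-trivial pair $p$ in $H\in\X$, we let $I_H(p)$ be the smallest closed interval containing the numbers
\[\frac{\mu_\Delta(v)}{\mu_\Delta(u)+\mu_\Delta(v)},\]
where $\Delta$ ranges over the orbits for $\{u,v\}$ in $H$.
\end{defn}

For a homomorphism $\theta$, we write $\theta p$ for $(\theta u,\theta v)$.

\begin{lem}\label{mono}
Let $\theta:H\rightarrow H'$ be a homomorphism between groups in $\X$, and let $p=(u,v)$ be a pair in $H$ such that $\theta p$ is non-trivial.
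\begin{enumerate}
\item Let $\Delta'$ be an orbit in $H'$ for any set containing $\theta u$ and $\theta v$. If the ratio $\mu_{\Delta'}(\theta v)/(\mu_{\Delta'}(\theta u)+\mu_{\Delta'}(\theta v))$ is defined, then it lies in $I_H(p)$.
\item $I_{H'}(\theta p)\subseteq I_H(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the Counting Lemma, with $\cU=\{u,v\}$, the ratio in (1) is a weighted average of the numbers defining $I_H(p)$. Part (2) follows from (1).
\end{proof}

\begin{defn}
For a non-trivial pair $p=(u,v)$ in an $\LX$-group $G$, we let $I_G(p)$ be the intersection of the intervals $I_H(p)$, over the finite $H\leq G$ containing $u(S)$ and $v(S)$. If $I_G(p)=\{\alpha\}$, then $p$ has \emph{slope} $\alpha$ in $G$. We write $\Sl(G)$ for the set of slopes of pairs in $G$.
\end{defn}

By Lemma \ref{mono} and compactness, $I_G(p)$ is a non-empty closed interval. Moreover, Lemma \ref{mono} (2) extends at once to homomorphisms between $\LX$-groups. This gives the following.

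\begin{prop}\label{persist}
Let $G\leq G'$ be $\LX$-groups. A pair with slope $\alpha$ in $G$ has slope $\alpha$ in $G'$. Hence, $\Sl(G)\subseteq\Sl(G')$.
\end{prop}

\noindent
\textbf{Example 1}. In $S\wr(\mathbb{Z}/2)$, let $u$ and $v$ be the two coordinate embeddings. In $S\wr(\mathbb{Z}/4)$, let $u$ be the first coordinate embedding, and let $v$ be the diagonal embedding into the other three coordinates. In each case, the images generate a copy of $S\times S$. The slopes are $1/2$ and $3/4$. So, the two groups cannot be amalgamated over $S\times S$ in any member of $\X$.

\section{Two wreath product constructions}

\subsection{Ordering chief factors}

The use of wreath products to place one part of a group above another in a chief series is familiar from the work of Leinen \cite{L85,L86}. We need to know the effect on slopes.

\begin{lem}\label{wreath}
Let $E=G\wr Q$, where $G$ and $Q$ are finite, and let $B$ be the base group. Let $N$ be a perfect normal subgroup of $E$ that is not contained in $B$. Then every maximal normal subgroup of $N$ contains $N\cap B$. Consequently, if $E\in\X$, and $p$ is a pair in $E$ whose projection $p_Q$ to $Q$ is non-trivial, then $I_E(p)=I_Q(p_Q)$.
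\end{lem}

\begin{proof}
Write $B=\prod_{q\in Q}B_q$, and take $x\in N\setminus B$. Conjugation by $x$ moves every factor $B_q$. For $a,b\in B_q$, the element $a^{-1}a^x$ is in $N$, and $a^x$ commutes with $a$ and $b$. So, $N$ contains $[a^{-1}a^x,b]=[a^{-1},b]$. Thus, $N$ contains the derived group $B'=\prod_q B_q'$.

Suppose that $L$ is a maximal normal subgroup of $N$ not containing $N\cap B$. Then $N\cap B$ maps onto the non-abelian simple group $N/L$, and so does $(N\cap B)'$. Since $(N\cap B)'\leq B'$, some $B_q'$ is not contained in $L$. Now, $B_q'$ is normal in $N\cap B$, so it maps onto $N/L$. Its conjugate by $x$ also maps onto $N/L$. These two subgroups commute elementwise, so $N/L$ is abelian, a contradiction.

For the last statement, let $N$ be the normal closure associated with $p$. Projection to $Q$ matches the maximal normal subgroups of $N$ with those of its image, preserving orbits and counting functions.
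\end{proof}

\begin{lem}[Ordering Lemma]\label{order}
Let $H\in\X$, and for $i<n$, let $\theta_i$ be a homomorphism from $H$ to a countable $\LX$-group $Q_i$. Then there is a countable $\LX$-group $W\geq H$ such that for each pair $p$ in $H$, if $i$ is least such that $\theta_ip$ is non-trivial, then $I_W(p)\subseteq I_{Q_i}(\theta_ip)$.
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$, take $W=H$. For $n>0$, let $G\geq H$ be the group obtained for $\theta_1,\ldots,\theta_{n-1}$, and write $Q$ for $Q_0$.

Let $F$ be the group of functions from $Q$ to $G$ with finite range, and form $F\rtimes Q$, where $Q$ acts by left translation. A finitely generated subgroup of $F$ embeds in a finite power of a finite subgroup of $G$, so it is in $\X$. A finitely generated subgroup of $F\rtimes Q$ has finite image in $Q$, so it meets $F$ in a finitely generated subgroup. Therefore, $F\rtimes Q$ is an $\LX$-group. It contains $G\times Q$, where $G$ is the group of constant functions.

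Let $G^*\leq G$ and $Q^*\leq Q$ be finite, and choose representatives $t$ for the cosets $Q^*t$ in $Q$. Consider the functions $f:Q\rightarrow G^*$ such that $f(qt)$ depends only on $q\in Q^*$. Together with $Q^*$, they generate a copy of $G^*\wr Q^*$ that contains $G^*\times Q^*$. Let $W$ be generated by one such copy for each choice of $G^*$ and $Q^*$. Then $W$ is countable. We embed $H$ in $W$ by $h\mapsto(h,\theta_0(h))\in G\times Q$.

If $\theta_0p$ is non-trivial, then by Lemma \ref{wreath}, $I_W(p)\subseteq I_{Q^*}(\theta_0p)$ for each finite $Q^*\geq\theta_0(H)$. Hence, $I_W(p)\subseteq I_Q(\theta_0p)$. If $\theta_0p$ is trivial, then the image of $p$ lies in $G\times 1$, so $I_W(p)\subseteq I_G(p)$, and the inductive hypothesis applies.
\end{proof}

\subsection{Merging chief factors}

The next lemma says that if some orbits can be merged in a finite group, then they can be merged in any real proportions in a locally finite one. The direct limit in the proof is modeled on the construction of traces on AF algebras from Bratteli diagrams \cite{Bratteli,Elliott}.

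Suppose that $B$ is a direct product of non-abelian simple groups. For $w\in\Hom(S,B)$, we write $\|w\|$ for the number of simple factors to which $w(S)$ projects non-trivially.

\begin{lem}[Merging Lemma]\label{merge}
Let $H\leq H'$ be groups in $\X$, let $\cU\subseteq\Hom(S,H)$, and let $\Delta'$ be an orbit for $\cU$ in $H'$. Let $c_\Delta$ be the integers given by the Counting Lemma for the inclusion map. Let $\mu=\sum_\Delta m_\Delta\mu_\Delta$, where the $m_\Delta$ are non-negative reals, not all $0$, and $m_\Delta=0$ whenever $c_\Delta=0$. Then there is a homomorphism $\theta$ from $H$ to a countable $\LX$-group $Q$ such that for all $u,v\in\cU$,
\begin{enumerate}
\item $\theta u$ is trivial iff $\mu(u)=0$,
\item if $\mu(u)+\mu(v)>0$, then $(\theta u,\theta v)$ has slope $\mu(v)/(\mu(u)+\mu(v))$ in $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N'$ be the normal closure associated with $\cU$ in $H'$. Then $N'/\bigcap\Delta'$ is the direct product of the simple groups $N'/L$, for $L\in\Delta'$, and $H'$ permutes the factors transitively. Let $T$ be one factor, and let $A$ be the group of automorphisms of $T$ induced by its stabilizer in $H'$. We regard $T$ as a subgroup of $A$. Let $P$ be the permutation group induced by $H'$ on $\Delta'$. Identifying the other factors with $T$ by means of elements of $H'$, we get from the conjugation action a homomorphism
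\[\rho:H'\rightarrow W_0=A\wr_{\Delta'}P.\]
Here $W_0\in\X$, and $B_0=T^{\Delta'}$ is a minimal normal subgroup of $W_0$. For $g\in N'$, we have $\rho(g)\in B_0$, and its coordinate at $L$ is trivial iff $g\in L$.

Let $J_0=\{\Delta:m_\Delta>0\}$. For $\Delta\in J_0$ and $h\in H$, let $\theta_\Delta(h)$ be the result of replacing by $1$ the base coordinates of $\rho(h)$ outside the set $X_\Delta$ from the Counting Lemma. Since $X_\Delta$ is $H$-invariant, $\theta_\Delta$ is a homomorphism from $H$ to $W_0$. For $u\in\cU$, we have $\theta_\Delta u(S)\leq B_0$ and $\|\theta_\Delta u\|=c_\Delta\mu_\Delta(u)$. Multiplying $\mu$ by a positive constant, we may suppose that it is a convex combination of the functions $c_\Delta\mu_\Delta$, for $\Delta\in J_0$. Let $d_0=1$.

At stage $n$, we have a group $W_n\in\X$ with a non-abelian minimal normal subgroup $B_n$, a positive integer $d_n$, and homomorphisms $\theta_j:H\rightarrow W_n$, for $j$ in a finite set $J_n$. These satisfy the following.
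\begin{enumerate}
\item[(a)] For $u\in\cU$ and $j\in J_n$, we have $\theta_ju(S)\leq B_n$.
\item[(b)] The function $\mu$ is a convex combination $\sum_j\lambda_jz_j$ of the functions $z_j(u)=\|\theta_ju\|/d_n$.
\end{enumerate}

To pass to stage $n+1$, take $k$ large. Consider the polytope of all $x\in\mathbb{R}^{J_n}$ such that $\sum_jx_j=2^k$ and $\lfloor 2^k\lambda_j\rfloor\leq x_j\leq\lceil 2^k\lambda_j\rceil$ for all $j$. Let $J_{n+1}$ be its set of vertices. At a vertex, all coordinates but at most one are equal to one of their bounds, so all coordinates are non-negative integers. Let
\[W_{n+1}=W_n\wr(\mathbb{Z}/2^k),\qquad B_{n+1}=B_n^{2^k},\qquad d_{n+1}=2^kd_n.\]
For $x\in J_{n+1}$, let $\varphi_x:W_n^{J_n}\rightarrow W_{n+1}$ take $(g_j)_j$ to the element of the base group that lists each $g_j$ exactly $x_j$ times, in a fixed order. Let $\theta_x(h)=\varphi_x((\theta_j(h))_j)$. Then (a) holds, and $z_x=2^{-k}\sum_jx_jz_j$. The point $(2^k\lambda_j)_j$ is in the polytope, so (b) holds. We choose $k$ so large that $|z_x(u)-\mu(u)|<1/(n+1)$ for all $x\in J_{n+1}$ and $u\in\cU$.

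The maps $\varphi_x$ together give a homomorphism $W_n^{J_n}\rightarrow W_{n+1}^{J_{n+1}}$. Let $Q$ be the direct limit of these groups, and let $\theta:H\rightarrow Q$ be induced by the maps $(\theta_j)_{j\in J_n}$. Then $Q$ is a countable $\LX$-group.

If $\mu(u)=0$, then $\mu_\Delta(u)=0$ for all $\Delta\in J_0$, so the image of $u$ is trivial at stage $0$. If $\mu(u)>0$, then by (b), the image of $u$ is non-trivial at every stage, and hence in $Q$. This proves (1).

For (2), consider the image of $(u,v)$ in $W_n^{J_n}$. The associated normal closure is the product of the copies of $B_n$ at those $j$ for which $z_j(u)+z_j(v)>0$. There is one orbit for each such $j$, with ratio $z_j(v)/(z_j(u)+z_j(v))$. As $n\rightarrow\infty$, these ratios tend to $\mu(v)/(\mu(u)+\mu(v))$, uniformly in $j$. The interval that they span contains $I_Q(\theta u,\theta v)$, so (2) follows.
\end{proof}

\noindent
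\textbf{Example 2}. Let $H=S\times S$ and $H'=S\wr(\mathbb{Z}/2)$, and let $\cU$ consist of the two coordinate embeddings. There are two orbits in $H$ and one in $H'$, and both integers $c_\Delta$ are $1$. Using the weights $1-\alpha$ and $\alpha$, we get, for each $\alpha\in[0,1]$, a countable $\LX$-group $Q_\alpha$ with a pair of slope $\alpha$.

\section{Existentially closed groups with given slopes}

Example 2 and Proposition \ref{persist} show that each $\alpha\in[0,1]$ is a slope in some countable e.c.\ group. We now control the whole set of slopes.

\begin{thm}\label{main}
For each countable field $K\subseteq\mathbb{R}$, there is a countable e.c.\ $\LX$-group $M_K$ such that every non-trivial pair in $M_K$ has a slope, and $\Sl(M_K)=K\cap[0,1]$.
\end{thm}

We build $M_K$ by a Henkin construction, as in the Omitting Types Theorem (see \cite{Hodges}). There are uncountably many slopes to omit, so we cannot treat them one at a time. Instead, we commit each pair to a slope in $K$ as soon as it appears. The next lemma lets us do this while keeping the earlier commitments.

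\begin{lem}[Main Lemma]\label{decide}
Let $K\subseteq\mathbb{R}$ be a field, and let $H$ be a finite subgroup of a countable $\LX$-group $G$. Then there is a countable $\LX$-group $W\geq H$ such that
\begin{enumerate}
\item each non-trivial pair in $H$ has a slope in $W$, and this slope belongs to $K$,
\item each pair in $H$ that has slope $\alpha\in K$ in $G$ has slope $\alpha$ in $W$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show how to treat some of the pairs.

\bigskip
\noindent
\textbf{Claim}: Suppose that $\cU\subseteq\Hom(S,H)$ has a non-trivial member. Then there is a homomorphism $\theta$ from $H$ to a countable $\LX$-group $Q$ with the following features. For some $u\in\cU$, $\theta u$ is non-trivial. For each $p\in\cU^2$ such that $\theta p$ is non-trivial, $\theta p$ has a slope in $Q$ that belongs to $K$, and if $p$ has slope $\alpha\in K$ in $G$, then this slope is $\alpha$.

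\begin{proof}[Proof of Claim]
Write $G$ as the union of a chain of finite groups $H_n\geq H$. For each $n$, choose an orbit $\Delta_n$ for $\cU$ in $H_n$. The Counting Lemma gives integers $c^n_\Delta$, indexed by the orbits for $\cU$ in $H$, such that $\mu_{\Delta_n}=\sum_\Delta c^n_\Delta\mu_\Delta$ on $\cU$. They are not all $0$. Let $m^n$ be the probability vector proportional to $(c^n_\Delta)_\Delta$. Passing to a subsequence, we may suppose that the support of $m^n$ is a fixed set $D$, and that $m^n$ converges to a vector $m^*$.

For a vector $m$, write $\mu_m=\sum_\Delta m_\Delta\mu_\Delta$. Let $Y$ be the set of probability vectors $m$, with support contained in $D$, such that
\[\mu_m(v)=\alpha\,(\mu_m(u)+\mu_m(v))\tag{$*$}\]
whenever $(u,v)\in\cU^2$ has slope $\alpha\in K$ in $G$.

We check that $m^*\in Y$. Let $p=(u,v)$ and $\alpha$ be as in ($*$), and let $\varepsilon_n$ be the length of $I_{H_n}(p)$. This interval contains $\alpha$, and $\varepsilon_n\rightarrow 0$. By Lemma \ref{mono} (1), applied to the identity map on $H_n$,
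\[\bigl|\mu_{m^n}(v)-\alpha\,(\mu_{m^n}(u)+\mu_{m^n}(v))\bigr|\leq\varepsilon_n\,(\mu_{m^n}(u)+\mu_{m^n}(v)).\]
The numbers $\mu_{m^n}(u)+\mu_{m^n}(v)$ are bounded, so $m^*$ satisfies ($*$).

Thus, $Y$ is a non-empty compact polytope, defined by finitely many linear equations and inequalities over $K$. Let $m$ be a vertex. It is the unique solution of a system of linear equations over $K$, so its coordinates are in $K$. We apply the Merging Lemma to $\mu_m$, with $H'=H_n$ and $\Delta'=\Delta_n$ for one $n$ in the subsequence. Since $\mu_m$ is not identically $0$, takes values in $K$, and satisfies ($*$), the resulting $\theta$ is as required.
\end{proof}

Let $\cU_0=\Hom(S,H)$. If $\cU_i$ has a non-trivial member, take $\theta_i$ as in the Claim for $\cU_i$, and let $\cU_{i+1}$ be the set of $u\in\cU_i$ such that $\theta_iu$ is trivial. These finite sets decrease strictly, so we arrive at a set containing only the trivial homomorphism. Let $W$ be given by the Ordering Lemma for the maps $\theta_i$.

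Let $p$ be a non-trivial pair in $H$. There is a least $i$ such that $\theta_ip$ is non-trivial, and for this $i$, we have $p\in\cU_i^2$. So, $\theta_ip$ has a slope as described in the Claim, and $p$ has the same slope in $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A \emph{condition} $(H,s)$ consists of a group $H\in\X$ and a function $s$ from the non-trivial pairs in $H$ to $K$, such that in some countable $\LX$-group $G\geq H$, each of these pairs $p$ has slope $s(p)$. We call $G$ a \emph{witness}. A condition $(H',s')$ \emph{extends} $(H,s)$ if $H\leq H'$ and $s\subseteq s'$. The Main Lemma gives the following.

\begin{itemize}
\item[$(\dagger)$] If $G$ is a witness for $(H,s)$, and $H\leq H'\leq G$, where $H'$ is finite, then $(H,s)$ extends to a condition $(H',s')$. Moreover, we may take $s'(p)=\alpha$ for each pair $p$ in $H'$ that has slope $\alpha\in K$ in $G$.
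\end{itemize}

List $K\cap[0,1]$ as $(\alpha_n)_{n\in\omega}$. We form a chain of conditions $(H_n,s_n)$, starting with the trivial group. At stage $n$, we consider a finite system $\sigma_n$ of equations and inequations with coefficients in $H_n$. By the usual bookkeeping, we arrange that each finite system over $\bigcup_nH_n$ is considered at some stage. We obtain $(H_{n+1},s_{n+1})$ in two steps.

\begin{enumerate}
\item If there is an extension $(H,s)$ of $(H_n,s_n)$ such that $\sigma_n$ has a solution in $H$, we choose one. Otherwise, we let $(H,s)=(H_n,s_n)$.
\item Let $G$ be a witness for $(H,s)$. By Proposition \ref{persist}, $G\times Q_{\alpha_n}$ is also a witness, where $Q_{\alpha_n}$ is as in Example 2. In this product, we choose a finite subgroup $H_{n+1}\geq H$ containing the images of a pair of slope $\alpha_n$, and so large that $I_{H_{n+1}}(p)$ has length less than $1/(n+1)$ for each non-trivial pair $p$ in $H$. We get $s_{n+1}$ from $(\dagger)$, with $\alpha_n$ in its range.
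\end{enumerate}

Let $M_K=\bigcup_nH_n$, and let $s_\omega=\bigcup_ns_n$. For a non-trivial pair $p$ in $M_K$, the intervals $I_{H_n}(p)$ contain $s_\omega(p)$, and their lengths tend to $0$. Therefore, $p$ has slope $s_\omega(p)$ in $M_K$. It follows that $\Sl(M_K)=K\cap[0,1]$.

Finally, suppose that $\sigma_n$ has a solution in an $\LX$-group $G\geq M_K$. We may suppose that $G$ is countable. By Proposition \ref{persist}, $G$ is a witness for $(H_n,s_n)$. The subgroup generated by $H_n$ and the solution is finite, so by $(\dagger)$, it carries a condition extending $(H_n,s_n)$. Then in Step 1 of stage $n$, we put a solution into $M_K$. Hence, $M_K$ is e.c.
\end{proof}

\begin{cor}\label{many}
There are $2^{\aleph_0}$ countable e.c.\ $\LX$-groups, none of which embeds in another. An $\LX$-group that contains a copy of every countable $\LX$-group has cardinality at least $2^{\aleph_0}$.
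\end{cor}

\begin{proof}
By Proposition \ref{persist}, if $M_K$ embeds in $M_{K'}$, then $K\subseteq K'$. For the first statement, use the fields $\mathbb{Q}(t)$, for $t$ in a transcendence basis of $\mathbb{R}$. For the second, note that such a group has pairs of all slopes in $[0,1]$.
\end{proof}

Combining this with Theorem \ref{Hall}, we obtain the following.

\begin{cor}
Let $\X$ be any class of finite groups that is closed under subgroups, quotients, and extensions, and contains an insoluble group. The following are equivalent:
\begin{enumerate}
\item $\X$ is the class of all finite groups,
\item there is just one countable e.c.\ $\LX$-group, up to isomorphism,
\item there are fewer than $2^{\aleph_0}$ countable e.c.\ $\LX$-groups, up to isomorphism,
\item some countable $\LX$-group contains a copy of every countable $\LX$-group.
\end{enumerate}
\end{cor}

\noindent
\textbf{Example 3}. Let $\ell$ be an odd prime. One of $A_5$, $PSL_2(7)$, and $\Sz(8)$ has order prime to $\ell$. So, among the countable locally finite groups with no element of order $\ell$, there are $2^{\aleph_0}$ that are e.c., and none that contains all the others.

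\section{Scott sentences}

A \emph{Scott sentence} for a countable structure is a sentence of $L_{\omega_1\omega}$ that determines it, up to isomorphism, among countable structures. A formula is $\Sigma_1$ if it is a countable disjunction of finitary existential formulas. It is $\Pi_2$ if it is a countable conjunction of universal quantifications of $\Sigma_1$ formulas. Hall's group has a $\Pi_2$ Scott sentence, saying that it is a locally finite group in which embeddings of finite groups extend to all finite supergroups. We use the following case of a theorem of Montalb\'an \cite{Montalban}.

\begin{thm}[Montalb\'an]
A countable structure has a $\Pi_2$ Scott sentence iff the automorphism orbit of each tuple is defined by a $\Sigma_1$ formula without parameters.
\end{thm}

\begin{lem}\label{isolate}
Let $M$ be a countable e.c.\ $\LX$-group with a $\Pi_2$ Scott sentence, and let $U\leq M$ be finite. Then there is a finite group $H$, with $U\leq H\leq M$, such that each $H'\geq H$ in $\X$ has an embedding into $M$ that fixes $U$ pointwise.
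\end{lem}

\begin{proof}
Let $\bar a$ list $U$, and take a $\Sigma_1$ formula defining its orbit. Let $H$ contain $\bar a$ and witnesses for one disjunct true of $\bar a$. Any $H'\geq H$ in $\X$ embeds in $M$. The image of $\bar a$ satisfies the same disjunct, so an automorphism of $M$ takes it back to $\bar a$.
\end{proof}

\begin{prop}
If a countable e.c.\ $\LX$-group $M$ has a $\Pi_2$ Scott sentence, then every non-trivial pair in $M$ has a rational slope. In particular, $M_K$ has no $\Pi_2$ Scott sentence for $K\neq\mathbb{Q}$.
\end{prop}

\begin{proof}
Given $p=(u,v)$, take $H$ as in Lemma \ref{isolate} for the group generated by $u(S)$ and $v(S)$. Let $\Delta$ be an orbit for $\{u,v\}$ in $H$, and let $\theta$ be the quotient map from $H$ to $Q=H/\bigcap\Delta$. There is just one orbit for $\{\theta u,\theta v\}$ in $Q$, so $\theta p$ has a rational slope. Embed $H$ in $H\wr Q$ by $h\mapsto(h,\theta(h))$, where the first entry is a constant function. By Lemma \ref{wreath}, $p$ has a rational slope in $H\wr Q$. By Lemma \ref{isolate}, it has the same slope in $M$.
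\end{proof}

For some sets of primes, there is no e.c.\ group with such a sentence.

\begin{thm}
There is a set of primes $\pi$ such that no countable e.c.\ locally finite $\pi$-group has a $\Pi_2$ Scott sentence.
\end{thm}

\begin{proof}
For each odd $m>1$, Zsigmondy's Theorem gives a prime $z(m)$ modulo which $2$ has order $m$. For odd $n\geq 3$, the group $\Sz(2^n)$ has order $2^{2n}(2^{2n}+1)(2^n-1)$, and its automorphism group is the split extension by the cyclic group of field automorphisms, of order $n$ \cite{Suzuki}. The odd part of the order divides $2^{4n}-1$. It follows that $z(m)$ divides $|\Sz(2^n)|$ iff $m$ divides $n$.

Let $r_0,s_0,r_1,s_1,\ldots$ list the primes greater than $3$, without repetition. Let $\pi$ consist of all primes except $3$ and the primes $z(r_is_i)$. By Fact 1, the non-abelian simple $\pi$-groups are the groups $\Sz(2^n)$ such that $n$ is not divisible by any $r_is_i$. Let $\X$ be the class of finite $\pi$-groups. Suppose that $M$ is a countable e.c.\ $\LX$-group with a $\Pi_2$ Scott sentence. Fix an embedding $u:S\rightarrow M$, with image $U$.

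Say that a finite $\pi$-group $H\geq U$ has \emph{type $m$} if every simple quotient of the normal closure $U^H$ has order divisible by $z(m)$. No group has both type $r_i$ and type $s_i$. Also, if $H$ has type $m$, then so does each finite $\pi$-group $H'\geq H$. To see this, let $L$ be a maximal normal subgroup of $U^{H'}$. Replacing $L$ by a conjugate, we may suppose that $U\not\leq L$. Then $U^H$ has non-trivial image in $U^{H'}/L$, and the order of this image is divisible by $z(m)$.

Take $H$ as in Lemma \ref{isolate}, and let $\Delta$ be an orbit for $\{u\}$ in $H$. As in the proof of the Merging Lemma, we have a homomorphism $\rho:H\rightarrow A\wr_\Delta P$, where $P$ is transitive, $T=\Sz(2^n)\leq A\leq\mathrm{Aut}(T)$, and $\rho(U)$ is a non-trivial subgroup of $T^\Delta$. Write $A=T\rtimes\Gamma$, where $\Gamma$ is a group of field automorphisms.

Choose $i$ such that neither $r_i$ nor $s_i$ divides $n$, and let $m\in\{r_i,s_i\}$. Since $m$ is prime to $n$, $\Gamma$ lifts to a group of automorphisms of $\mathbb{F}_{2^{nm}}$ of the same order. So, $A$ is a subgroup of the $\pi$-group $A_m=\Sz(2^{nm})\rtimes\Gamma$. In $A_m\wr_\Delta P$, the normal closure of $\rho(U)$ is the minimal normal subgroup $\Sz(2^{nm})^\Delta$. Embed $H$ in $H_m=H\wr(A_m\wr_\Delta P)$ by $h\mapsto(h,\rho(h))$. By Lemma \ref{wreath}, every simple quotient of $U^{H_m}$ is isomorphic to $\Sz(2^{nm})$. Thus, $H_m$ has type $m$.

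By Lemma \ref{isolate}, both $H_{r_i}$ and $H_{s_i}$ embed in $M$ over $U$. Their images generate a finite $\pi$-group that has both types, a contradiction.
\end{proof}

We return to a general class $\X$. The last result says that no countable part of $L_{\omega_1\omega}$ is enough to distinguish the e.c.\ groups.

\begin{prop}
For each countable fragment $\mathcal{F}$ of $L_{\omega_1\omega}$, there are uncountably many non-isomorphic countable e.c.\ $\LX$-groups that satisfy the same sentences of $\mathcal{F}$.
\end{prop}

\begin{proof}
We form a chain $(G_\xi)_{\xi<\omega_1}$ of countable e.c.\ groups. Given $G_\xi$, take $\alpha\in[0,1]\setminus\Sl(G_\xi)$, and let $G_{\xi+1}$ be a countable e.c.\ group containing $G_\xi\times Q_\alpha$. At limits, take unions; a union of a chain of e.c.\ groups is e.c. The sets $\Sl(G_\xi)$ increase strictly, so no two of the groups are isomorphic. By the Downward L\"owenheim-Skolem Theorem for $\mathcal{F}$ (see \cite{Keisler}), there are uncountably many $\xi$ such that $G_\xi$ is an $\mathcal{F}$-elementary substructure of the union of the chain.
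\end{proof}

\section{Problems}

\begin{enumerate}
\item Suppose that $|\pi|\geq 2$. Is there just one countable e.c.\ group in the class of groups whose finitely generated subgroups are finite soluble $\pi$-groups?
\item For which $\X$ is there an e.c.\ $\LX$-group with a $\Pi_2$ Scott sentence? Is there one for the class of finite $\{2,3,5\}$-groups?
\item For $\X$ as in Theorem \ref{main}, are the Scott ranks of the countable e.c.\ $\LX$-groups unbounded below $\omega_1$?
\end{enumerate}

\end{document}
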